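# The Complexity of Synthesis against Bounded Environments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the complexity of reactive synthesis against environments with at most $k$ states. The problem was introduced by Kupferman, Lustig, Vardi, and Yannakakis, and was known to be PSPACE-hard and in 2EXPTIME for specifications given by deterministic automata. We show that it is EXPSPACE-complete, already for reachability or safety conditions over fixed alphabets. For Linear-time Temporal Logic it is 2EXPSPACE-complete, already for $k=16$, and already for three atomic propositions if $k$ is given in binary. Implementations may need doubly-exponentially many states for automata and triply-exponentially many for formulas, and these sizes suffice.

## 1 Introduction

*Reactive synthesis* asks for a system that meets a specification however its environment behaves. For Linear-time Temporal Logic (LTL), this problem is 2EXPTIME-complete [8, 11]. Some specifications are unrealizable only because the environment may be arbitrarily complex: a robot may be unable to get past a determined adversary, yet able to get past every human who follows a simple routine [9]. Kupferman, Lustig, Vardi, and Yannakakis [7] therefore introduced synthesis against *bounded environments*. Given a specification and a bound $k$, it asks for one system that satisfies the specification against every environment with at most $k$ states. In contrast to bounded synthesis [4], the size of the system is not restricted. The system may learn about its environment by experiments, but an experiment can itself violate the specification.

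For specifications given by deterministic automata, or equivalently by games, the authors of [7] gave a doubly-exponential time algorithm and an NP lower bound. Raju, Ehlers, and Topcu [9] raised the lower bound to PSPACE. Both papers also identify liveness conditions under which the problem becomes easier. To our knowledge, the gap between PSPACE and 2EXPTIME has remained open.

Here, we close this gap by improving both bounds, and we also determine the complexity for LTL. Every entry of the following table is a completeness result.

| Specification | $k$ in unary | $k$ in binary |
|---|---|---|
| deterministic parity automaton | EXPSPACE | EXPSPACE |
| LTL with three propositions | EXPSPACE | 2EXPSPACE |
| LTL | 2EXPSPACE, even for $k=16$ | 2EXPSPACE |

In particular, LTL synthesis against environments with sixteen states is harder than LTL synthesis against arbitrary environments, unless 2EXPTIME = 2EXPSPACE.

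Our lower bounds build on the technique that Torfah and Zimmermann [13] developed for counting tree-models of LTL. They first force a model of bounded size into a known shape, in which every leaf has as its id the sequence of `left` and `right` edges leading to it. Back-edges then let a short path visit several leaves, so a small formula can compare entries with equal ids, although the model is exponentially large. We apply this idea with the roles exchanged: the bounded structure is the adversary, and the system picks the path. We fold the tree into a shift register, whose states are all leaves, so the ids use up the whole bound $k$. By comparing transitions, the system can expose every environment outside a family of our choice. Each member of this family hides an address in its transition table and silently checks one tape cell of a Turing machine. The upper bounds rest on the fact that the set of environments consistent with a play can only shrink.

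Several ingredients have precedents. Letting an unobserved parameter select the tape cell to be checked is known from planning without observability [5, 10] and from parameterized regular expressions [1]. There, the instance prescribes the family of checkers, whereas we have to win against *all* small environments. Our test of the environment is a checking experiment in the sense of Hennie [6]. The reduction in [9] also makes the environment spend all its states, but it does so by making each state visible. Shrinking uncertainty is used for deterministic planning in [2, 10].

The LTL formulas are spelled out in the appendix.

## 2 Preliminaries

Fix finite nonempty sets $\Sigma$ of *signals* and $\Gamma$ of *actions*. An *environment* is a tuple $E=(S,s_0,\tau,o)$ with a finite set $S$ of states, an initial state $s_0$, a transition function $\tau\colon S\times\Gamma\to S$, and a labeling $o\colon S\to\Sigma$. Its size is $|S|$. We write $s\cdot w$ for the state reached from $s$ by $w\in\Gamma^*$.

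A *strategy* is a function $f\colon\Sigma^+\to\Gamma$, and an *implementation* is a finite Mealy machine computing a strategy. The *play* of $f$ against $E$ is $(\sigma_0,\gamma_0)(\sigma_1,\gamma_1)\cdots$, where in round $i$ the environment *shows* $\sigma_i=o(s_0\cdot\gamma_0\cdots\gamma_{i-1})$ and the system answers $\gamma_i=f(\sigma_0\cdots\sigma_i)$. A strategy *$k$-realizes* a specification $W\subseteq(\Sigma\times\Gamma)^\omega$ if its play against every environment of size at most $k$ is in $W$. If there is such a strategy, $W$ is *$k$-realizable*.

We consider two kinds of specifications. The first are deterministic parity automata over $\Sigma\times\Gamma$. Splitting each transition into two moves gives the parity games of [9], and conversely. A *reachability* automaton accepts if it reaches an accepting sink, and a *safety* automaton accepts if it avoids a rejecting sink. Both are special deterministic Büchi automata.

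The second are LTL formulas over propositions $I\cup O$, with $\Sigma=2^I$, $\Gamma=2^O$, and the operators $\mathsf X$ (next), $\mathsf U$ (until), and $\mathsf F$ (eventually). Every formula $\varphi$ has an equivalent nondeterministic Büchi automaton with $2^{O(|\varphi|)}$ states whose transitions can be checked in polynomial space [14].

We use deterministic Turing machines $M=(Q,q_0,q_h,\delta)$ with halting state $q_h\ne q_0$ and transition function $\delta\colon(Q\setminus\{q_h\})\times\{0,1\}\to Q\times\{0,1\}\times\{-1,+1\}$, started on an all-zero tape. An *instance* is a pair $(M,\ell)$ with $\ell\ge1$ such that $M$ visits at most $2^N$ cells, where $N=2^\ell-1$. The following is standard: one hard-wires the input, encodes the tape in binary, and replaces rejection by a loop.

**Proposition 1.** *Halting and non-halting of instances are EXPSPACE-hard if $2^\ell$ is given in unary, and 2EXPSPACE-hard if $\ell$ is given in unary.*

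## 3 Probes and Audits

This section provides the construction shared by all lower bounds. Fix an instance $(M,\ell)$.

### 3.1 Checking a Run with Probes

We run $M$ on a ring of $2^N$ cells, numbered modulo $2^N$. By the space bound, this does not change its behavior. Start $M$ on any cell $p_1$, let $p_i$ be the cell scanned and $a_i$ the symbol read in step $i$, and put $p_0=p_1-1$. The word
$$\mathrm{bin}(p_0)\,a_1\ \mathrm{bin}(p_1)\,a_2\ \mathrm{bin}(p_2)\,a_3\cdots$$
is a *transcript*, where $\mathrm{bin}$ uses $N$ bits, least significant first. It has one block of $N+1$ bits per step, so it is finite if and only if $M$ halts.

The *driver* reads such words bit by bit. Its state $d=(j,q,\varepsilon,c)$ consists of a position $j\in\{0,\dots,N\}$, a state $q\in Q$, a head movement $\varepsilon$, and a carry bit $c$. It starts in $(0,q_0,+1,1)$. On a bit $a$ it moves to $\mathrm{next}(d,a)$, defined as follows.

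- If $j<N$, it moves to $(j+1,q,\varepsilon,c')$, where $c'=c\wedge a$ if $\varepsilon=+1$, and $c'=c\wedge\neg a$ if $\varepsilon=-1$.
- If $j=N$, $q\ne q_h$, and $\delta(q,a)=(q',a',\varepsilon')$, it moves to $(0,q',\varepsilon',1)$.
- If $j=N$ and $q=q_h$, it moves to $(0,q,\varepsilon,c)$.

Thus, if the first $N$ bits of a block spell $p$, then the corresponding bits $a\oplus c$ spell $p+\varepsilon$.

A *probe* is given by a table $x\colon\{0,\dots,N\}\to\{0,1\}$ and watches cell $\sum_{j<N}x(j)2^j$. It has the eight states
$$(\{0,1\}\times\{\mathsf{head},\mathsf{cand},\mathsf{idle}\})\cup\{\mathsf{err},\mathsf{halt}\}$$
and starts in $(0,\mathsf{cand})$. When the driver reads $a$ in state $d=(j,q,\varepsilon,c)$, the probe moves from $h$ to $\mathrm{upd}(d,a,h,y)$ with $y=x(j)$. If $h\in\{\mathsf{err},\mathsf{halt}\}$ or $q=q_h$, nothing changes. Otherwise, we distinguish two cases.

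- Let $j<N$. Then $(u,\mathsf{head})$ becomes $\mathsf{err}$ if $y\ne a$, and $(u,\mathsf{cand})$ becomes $(u,\mathsf{idle})$ if $y\ne a\oplus c$. In all other cases nothing changes.
- Let $j=N$ and $\delta(q,a)=(q',a',\varepsilon')$. Then $(1-a,\mathsf{cand})$ becomes $\mathsf{err}$. If $q'=q_h$, all other states become $\mathsf{halt}$. If $q'\ne q_h$, then $(a,\mathsf{cand})$ becomes $(a',\mathsf{head})$, while $(u,\mathsf{head})$ and $(u,\mathsf{idle})$ become $(u,\mathsf{cand})$.

**Lemma 2.** *Let $v\in\{0,1\}^*$.*

1. *If $v$ is a prefix of a transcript, then no probe is in $\mathsf{err}$ after $v$. All probes are in $\mathsf{halt}$ if $v$ is a whole transcript, and none is otherwise.*
2. *If $v$ is neither a prefix nor an extension of a transcript, then some probe is in $\mathsf{err}$ after $v$.*

*Proof.* We claim that the following holds after $i$ blocks of a transcript, provided $M$ has not yet halted.

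- The driver is in $(0,q,\varepsilon,1)$, where $q$ is the state of $M$ after $i$ steps and $p_{i+1}=p_i+\varepsilon$.
- Every probe stores the current content of its cell.
- A probe is marked $\mathsf{head}$ if $i\ge1$ and it watches $p_i$, and $\mathsf{cand}$ otherwise.

This is true for $i=0$. Assume it for $i$, and let the next $N$ bits spell $p$. If $i\ge1$, the probes watching $p_i$ move to $\mathsf{err}$ exactly at the first bit in which $p$ differs from $p_i$. If $i=0$, no probe is marked $\mathsf{head}$, and every $p$ is the number $p_0$ of some transcript.

So let $p=p_i$. Then no probe moves to $\mathsf{err}$ on these bits, and the probes still marked $\mathsf{cand}$ are exactly those watching $p_{i+1}$. On the last bit of the block, they move to $\mathsf{err}$ if and only if this bit differs from $a_{i+1}$. If it equals $a_{i+1}$, then either $M$ halts and all probes move to $\mathsf{halt}$, or the claim holds for $i+1$.

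This proves the first item. It also shows that the first bit by which a word departs from all transcripts, before completing one, sends some probe to the absorbing state $\mathsf{err}$. This proves the second item. ∎

### 3.2 Auditing an Environment

A *scheme* consists of a number $m\ge1$, finite sets $A$ of *instructions* and $J$ of *indices*, and maps
$$\mathrm{idx}\colon\{0,1\}^m\times A\to J,\qquad \nu\colon\{0,1\}^m\times A\times\{0,1\}\to\{0,1\}^m .$$
Let $\Sigma=\{0,1\}$. Let $\Gamma$ contain $A$ and two further actions, the *directions* `left` and `right`, which stand for the bits $0$ and $1$. We write $\langle s\rangle$ for the sequence of directions spelling $s\in\{0,1\}^m$, and put $z=\langle0^m\rangle$.

Every table $x\colon J\to\{0,1\}$ defines an environment $E_x$ with state set $\{0,1\}^m$ and initial state $0^m$. It shows the first bit of its state. A direction deletes the first bit and appends its own bit. An instruction $a$ leads from $s$ to $\nu(s,a,x(\mathrm{idx}(s,a)))$. Any other action leaves the state unchanged. Thus, the directions span a binary tree of height $m$ whose leaf with id $s$ is the state $s$, and $z$ serves as a back-edge to the root $0^m$.

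A *violation* is a factor of a play of one of the following forms.

- **(V1)** It has length $m+1$, its first $m$ actions are directions, and its last signal differs from the bit of the first direction.
- **(V2)** Its actions are $\langle s\rangle\,a\,z\,\langle s'\rangle\,a'\,z$ with $a,a'\in A$ and $\mathrm{idx}(s,a)=\mathrm{idx}(s',a')$. The signals shown during the two displayed occurrences of $z$ spell $t$ and $t'$, and there is no bit $y$ with $t=\nu(s,a,y)$ and $t'=\nu(s',a',y)$.

Violations have length at most $4m+2$. The *audit* $\alpha$ is the concatenation, over all $s,s'\in\{0,1\}^m$ and $a,a'\in A$, of the words
$$z\,\langle s\rangle\,z\,z\,\langle s\rangle\,a\,z\,\langle s'\rangle\,a'\,z. \tag{1}$$

**Lemma 3.**

1. *No play against an environment $E_x$ contains a violation.*
2. *Let $E$ have at most $2^m$ states, and assume that playing $\alpha$ from some state of $E$ produces no violation. Then there is a table $x$ such that, for every state $e$ of $E$ and every $v\in A^*$, the signal $o(e\cdot zv)$ is the one that $E_x$ shows after $zv$.*

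*Proof.* After $\langle s\rangle$, the environment $E_x$ is in state $s$. If $z$ is played from a state $t$, the signals spell $t$. This excludes (V1), and (V2) is excluded by the bit $y=x(\mathrm{idx}(s,a))$.

For the second item, let the *name* of a state $e$ of $E$ be the word
$$o(e)\ o(e\cdot\texttt{left})\cdots o(e\cdot\texttt{left}^{m-1}),$$
i.e., the signals shown while $z$ is played from $e$. Consider the prefix $z\langle s\rangle zz$ of a word (1) during the audit. As (V1) does not occur, the state reached after $z\langle s\rangle$ has name $s$, and the state reached after $z\langle s\rangle z$ has name $0^m$.

Hence all $2^m$ names occur, and each belongs to exactly one state. Write $e_s$ for the state with name $s$. Its signal is the first bit of $s$. The same observation now gives $e_s\cdot z=e_{0^m}$ for every $s$. So $z$ leads from *every* state to $e_{0^m}$, and consequently $e_{0^m}\cdot\langle s\rangle=e_s$.

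It follows that in (1) the instructions $a$ and $a'$ are applied in the states $e_s$ and $e_{s'}$. The subsequent occurrences of $z$ display the names of $e_s\cdot a$ and $e_{s'}\cdot a'$. Put
$$Y(s,a)=\{y\in\{0,1\}\mid e_s\cdot a=e_{\nu(s,a,y)}\}.$$
As (V2) does not occur, any two of these sets with the same index intersect. This includes a set and itself, so none is empty. Pairwise intersecting subsets of $\{0,1\}$ have a common element. Let $x(j)$ be such an element for the sets with index $j$.

Then $s\mapsto e_s$ preserves the signals and all $A$-transitions of $E_x$. Since $e\cdot z=e_{0^m}$ for every $e$, the claim follows. ∎

### 3.3 The Specification

Encode probe states by four bits, such that $(0,\mathsf{cand})$ has code $0000$ and $\mathsf{halt}$ is the only state whose code starts with $1$. Encode driver states by $\ell$ bits for $j$ and $r=\lceil\log_2 4|Q|\rceil$ bits for $(q,\varepsilon,c)$, such that the initial state is all-zero. On unused codes, $\mathrm{next}$ only increments $j$ modulo $2^\ell$, and $\mathrm{upd}$ changes nothing.

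We use two schemes, both with $J=\{0,\dots,N\}$. They differ in who runs the driver. In both, $\mathrm{idx}$ returns the position $j$ of the driver state $d$.

- In the *internal* scheme, $m=4+\ell+r$, states are pairs $(h,d)$, and $A=\{0,1\}$. We let $\nu((h,d),a,y)=(\mathrm{upd}(d,a,h,y),\mathrm{next}(d,a))$. Every word in $A^*$ is *legal*.
- In the *external* scheme, $m=4$, states are codes $h$, and instructions are pairs $(d,a)\in\{0,1\}^{\ell+r}\times\{0,1\}$. We let $\nu(h,(d,a),y)=\mathrm{upd}(d,a,h,y)$. A word $(d_0,a_0)(d_1,a_1)\cdots$ is *legal* if $d_0$ is the initial driver state and $d_{i+1}=\mathrm{next}(d_i,a_i)$ for consecutive letters.

In both schemes, prefixes of legal words are legal, and legal words $v$ correspond bijectively to their bit sequences $\bar v\in\{0,1\}^*$. Moreover, $E_x$ shows $1$ after $zv$ if and only if probe $x$ is in $\mathsf{halt}$ after $\bar v$.

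Let $W$ be the set of plays that satisfy at least one of the following conditions.

- The play contains a violation.
- Its actions start with $zv$ for some legal $v$, and the signal in round $m+|v|$ is $1$.

**Lemma 4.** *For both schemes, $W$ is $2^m$-realizable if and only if $M$ halts. On the signal sequence $000\cdots$, every strategy that $2^m$-realizes $W$ starts by playing $zv$ for a legal $v$ such that $\bar v$ is a finite transcript.*

*Proof.* Let $M$ halt, and let $v$ be legal such that $\bar v$ is a transcript. The system ignores all signals and plays $z\,v\,\alpha\,\texttt{left}^\omega$. Consider an environment with at most $2^m$ states. If the audit produces a violation, the play is in $W$. Otherwise, by Lemma 3, the signal after $zv$ is that of some $E_x$. By Lemma 2, this signal is $1$, and the play is again in $W$.

Conversely, let $f$ be a strategy that $2^m$-realizes $W$, and fix a table $x$. The play against $E_x$ has no violation. So its actions start with $zv_x$ for a legal $v_x$ after which $E_x$ shows $1$. Choose $v_x$ as short as possible. Then all earlier signals are $0$, because $E_x$ stays in $0^m$ during $z$.

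Hence, every $zv_x$ is a prefix of the single sequence $f(0)f(00)f(000)\cdots$. Let $v$ be the longest of the words $v_x$. Since $\mathsf{halt}$ is absorbing, all probes are in $\mathsf{halt}$ after $\bar v$. By Lemma 2, $\bar v$ is a finite transcript or extends one. In particular, $M$ halts. ∎

## 4 Synthesis from Automata

In this section, we close the gap left in [7, 9]. For the lower bound, we use the internal scheme with a logarithmic $m$, so that an automaton can store a whole violation. For the upper bound, we simulate all environments in parallel.

### 4.1 The Case of Unary Encodings

**Theorem 5.** *Given a deterministic parity automaton and a bound $k$ in unary, it is EXPSPACE-complete to decide $k$-realizability. Hardness holds for reachability automata and for safety automata with $|\Sigma|=2$ and $|\Gamma|=4$.*

*Proof.* We begin with the lower bound. Let $(M,\ell)$ be an instance with $2^\ell$ in unary. Take the internal scheme with $\Gamma=\{0,1,\texttt{left},\texttt{right}\}$ and $k=2^m=O(2^\ell|Q|)$.

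A reachability automaton for $W$ stores the last $4m+1$ letters, or all letters if there are fewer. It also stores whether the actions so far are a prefix of a word in $zA^*$. It has $O(8^{4m+1})=O(k^{12})$ states and can be built in polynomial time. Hardness follows from Lemma 4 and Proposition 1.

For safety automata, change the encoding so that the codes of both $\mathsf{err}$ and $\mathsf{halt}$ start with $1$. In a play, let $i^*$ be the first round $i\ge m$ with signal $1$, and let $i^*=\infty$ if there is none. The specification $W'$ has two requirements.

- The actions before round $i^*$ form a word in $zA^*\cup zA^\omega$.
- If $i^*<\infty$, a violation has been completed by round $i^*+|\alpha|$.

As $|\alpha|=4k^2(8m+2)$, adding a counter to the previous construction gives a safety automaton of polynomial size. We claim that $W'$ is $k$-realizable if and only if $M$ does not halt.

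If $M$ does not halt, the system plays $z$ followed by an infinite transcript. If $i^*<\infty$, it switches to $\alpha$ in round $i^*+1$. Suppose that this audit produces no violation. By Lemma 3, some probe is then in $\mathsf{err}$ or $\mathsf{halt}$ after a prefix of the infinite transcript, contradicting Lemma 2. So the play is in $W'$.

Now let $M$ halt, and suppose that some strategy $k$-realizes $W'$. No $E_x$ produces a violation, so no $E_x$ ever shows $1$ against this strategy. All these plays therefore have the same action sequence $zv$ with $v\in\{0,1\}^\omega$, and no probe reaches $\mathsf{err}$ or $\mathsf{halt}$ on $v$. By the second item of Lemma 2, $v$ starts with a finite transcript. This contradicts the first item.

We turn to the upper bound. For later use, let the specification be a nondeterministic Büchi automaton $\mathcal B$ with $n$ states. Parity automata can be converted to this form in polynomial time. Adding unreachable states, we may restrict attention to the
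$$K=\bigl(|\Sigma|\cdot k^{|\Gamma|}\bigr)^k$$
environments with state set $\{1,\dots,k\}$ and initial state $1$.

A *position* $\pi$ has a nonempty set of these environments as its domain. It maps each $E$ in the domain to a pair $(s,q)$ of a state of $E$ and a state of $\mathcal B$. It is *winning* if there is a strategy such that, for each such $E$, the play against $E$ started in $s$ is accepted by $\mathcal B$ from $q$. We have to decide whether the position mapping every environment to the two initial states is winning.

A position is *uniform* if all its environments show the same signal $\sigma$. A *successor* of a uniform position is obtained by choosing one action $\gamma$ and replacing each pair $(s,q)$ by $(s\cdot\gamma,q')$, where $q'$ is a $(\sigma,\gamma)$-successor of $q$. The choice of $q'$ may depend on the environment. A non-uniform position splits into *parts* according to the signals shown.

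We claim that $\pi$ is winning if and only if there is a path of successors from $\pi$ such that

1. the path is infinite, and every environment of $\pi$ is paired with an accepting state infinitely often, or
2. the path is finite and ends in a non-uniform position all of whose parts are winning.

If $\pi$ is winning, fix a strategy and one accepting run for each environment. As long as the signals agree, the strategy plays the same action against all environments, and the runs determine a successor. If the signals agree forever, we are in case 1. Otherwise, the remainder of the strategy at the first disagreement shows that all parts are winning.

Conversely, let the system play the actions along the path. In case 1, the path provides the accepting runs. In case 2, the signal at its end identifies the part containing the actual environment, and the system continues with a strategy for that part. This proves the claim.

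The claim yields a nondeterministic algorithm that maintains a list of pending positions with pairwise disjoint domains. It removes a position and guesses a path from it step by step. In case 1, it guesses a lasso, storing the start of the loop and one bit per environment to record an accepting state on the loop. In case 2, it adds the parts to the list. It accepts when the list is empty.

Parts have strictly smaller domains, so the algorithm is correct by induction on the size of the domain. It needs space polynomial in $K+\log n+\log|\Gamma|$, apart from checking transitions of $\mathcal B$. Here, $K$ is exponential in the input, and Savitch's theorem [12] gives membership in EXPSPACE. ∎

### 4.2 The Case of Binary Encodings

For deterministic automata, a compact encoding of the bound makes no difference.

**Theorem 6.** *Given a deterministic parity automaton and a bound $k$ in binary, it is EXPSPACE-complete to decide $k$-realizability.*

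*Proof.* Hardness is inherited from Theorem 5. Let the automaton have $n$ states, and consider the associated parity game without any bound. If the system wins it, the specification is $k$-realizable for every $k$.

Otherwise, the environment has a positional winning strategy [3]. This strategy is an environment whose states are those of the automaton, so the specification is not $k$-realizable for any $k\ge n$. Hence, we may replace $k$ by $\min(k,n)$ and apply Theorem 5. ∎

## 5 Synthesis from LTL

A formula does not have to store a violation. It can reach all its bits with $O(m)$ next operators, so $\ell$ may now be polynomial. We use $I=\{\mathit{sig}\}$. The set $O$ contains a proposition $\mathit{mv}$ that marks directions and a proposition $b$ for the bit of an action. For the external scheme, it also contains $\ell+r$ propositions for the driver state.

For both schemes, $W$ is defined by
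$$\varphi=\mathsf F(\mathit{V1}\vee\mathit{V2})\ \vee\ (\mathit{Zero}_0\wedge\mathsf X^m\mathit{Run}). \tag{2}$$
Here, $\mathit{V1}$ and $\mathit{V2}$ state that a violation starts at the current position, $\mathit{Zero}_0$ states that $z$ is played, and $\mathit{Run}$ asks for a legal word followed by the signal $1$. The appendix constructs these formulas in time polynomial in $|M|+\ell$. No until or eventually operator in $\varphi$ is negated, so the lower bounds hold for co-safety formulas.

### 5.1 The Case of Unary Encodings

Even a very small environment can hide an exponentially long address, as it has one transition for every valuation of $O$.

**Theorem 7.** *Given an LTL formula and a bound $k$ in unary, it is 2EXPSPACE-complete to decide $k$-realizability. Hardness holds for the fixed bound $k=16$. If the number of propositions is bounded by a constant that is at least three, the problem is EXPSPACE-complete.*

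*Proof.* Let $(M,\ell)$ be an instance with $\ell$ in unary, and take (2) for the external scheme. By Lemma 4, it is $16$-realizable if and only if $M$ halts. This proves 2EXPSPACE-hardness.

If $2^\ell$ is given in unary, take (2) for the internal scheme instead. It uses three propositions, and $k=2^m$ is polynomial. This proves EXPSPACE-hardness.

For the upper bounds, run the algorithm from Theorem 5 on the Büchi automaton of the given formula, computing its transitions on demand. Then $\log n$ is polynomial in the input, and
$$\log_2K=k\bigl(|I|+2^{|O|}\log_2k\bigr). \tag{3}$$
So $K$ is at most doubly exponential in general, and at most exponential if $|O|$ is bounded. ∎

### 5.2 The Case of Binary Encodings

With a binary bound, the environment can run the driver itself, and three propositions suffice.

**Theorem 8.** *Given an LTL formula and a bound $k$ in binary, it is 2EXPSPACE-complete to decide $k$-realizability. Hardness holds for $|I|=1$ and $|O|=2$.*

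*Proof.* Let $(M,\ell)$ be an instance with $\ell$ in unary, and take (2) for the internal scheme. The bound $k=2^m$ has $m+1$ binary digits, so Lemma 4 gives a polynomial-time reduction.

The upper bound follows as in Theorem 7, since (3) is still at most exponential in the input. ∎

## 6 The Size of Implementations

Our constructions also determine how much memory the system needs.

**Theorem 9.** *Every $k$-realizable deterministic parity automaton has a $k$-realizing implementation of doubly-exponential size. Every $k$-realizable LTL formula has one of size triply exponential in the length of the formula and of the binary encoding of $k$.*

*Conversely, for all large $n$ there are a bound $k$ and a $k$-realizable reachability automaton, both polynomial in $n$, that require $2^{2^n}$ states. There is also a $16$-realizable formula of polynomial length that requires $2^{2^{2^n}}$ states.*

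*Proof.* For the lower bounds, let $M$ count through all binary numbers with $2^{n+1}$, respectively $2^{2^{n+1}}$, digits and then halt. This is possible with polynomially many states and with $\ell=O(\log n)$, respectively $\ell=O(n)$. Use the internal scheme for the automaton and the external scheme for the formula. Let $T$ be the running time of $M$.

By Lemma 4, an implementation that sees only the signal $0$ plays $z$ and then a transcript of $T(N+1)$ bits. Before each of these bits, consider the pair of its state and the driver state. Each pair determines the next one, and the driver reaches $q_h$ only after the last bit. So these pairs are distinct. There are $4|Q|(N+1)$ driver states, hence the implementation has at least $T/(4|Q|)$ states. This gives both bounds.

For the upper bounds, consider a successful run of the algorithm from Theorem 5 on a Büchi automaton $\mathcal B$. It processes fewer than $2K$ positions, since their domains form a tree of proper splittings. For each of them, the path or lasso can be chosen of length at most $(K+2)(k|\mathcal B|)^K$. These paths together form an implementation. The bounds follow from the estimates of $K$ above, after replacing $k$ as in Theorem 6 in the case of automata. ∎

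## 7 Discussion

Synthesis against bounded environments is EXPSPACE-complete for deterministic automata and 2EXPSPACE-complete for LTL. In the latter case, the complexity drops to EXPSPACE when the bound is unary and the number of propositions is fixed. The winning strategy in Lemma 4 ignores all signals. Thus, the hardness for reachability and for LTL comes from having to satisfy many environments at once, and does not depend on adapting to them.

One may also let both players move simultaneously, so that $\gamma_i$ cannot depend on $\sigma_i$. Theorems 5, 7, and 8 remain valid. The winning strategies in our reductions never use the current signal, and the algorithm only has to choose the action before splitting a position.

Two questions remain open. First, we do not know the least fixed $k$ for which the LTL problem is 2EXPSPACE-hard. For $k=1$, it is in PSPACE, as it amounts to one satisfiability test per signal. Second, Lemma 3 relies on the environment having no spare state. It would be interesting to know whether the largest $k$ for which a specification is $k$-realizable is easier to approximate than to compute.

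## A Appendix

### A.1 The Formulas for Theorems 7 and 8

We identify `left` with $\{\mathit{mv}\}$, `right` with $\{\mathit{mv},b\}$, and the instructions with the valuations in which $\mathit{mv}$ is false. Let $\mathbf d$ be the vector of driver propositions, which is empty for the internal scheme. For a vector $\mathbf w$ of formulas and a bit string $w$, let $[\mathbf w=w]$ be the conjunction stating that $\mathbf w$ has the value $w$. Put $\mathit{dir}=\mathit{mv}\wedge[\mathbf d=0\cdots0]$.

The following formulas describe the shape of violations:
$$
\begin{aligned}
\mathit{Move}&=\bigwedge_{0\le u<m}\mathsf X^u\mathit{dir},\\
\mathit{Zero}_i&=\bigwedge_{0\le u<m}\mathsf X^{i+u}(\mathit{dir}\wedge\neg b),\\
\mathit{Test}&=\mathit{Move}\wedge\mathsf X^m\neg\mathit{mv}\wedge\mathit{Zero}_{m+1},\\
\mathit{V1}&=\mathit{Move}\wedge(b\oplus\mathsf X^m\mathit{sig}),\\
\mathit{V2}&=\mathit{Test}\wedge\mathsf X^{2m+1}\mathit{Test}\wedge\mathit{Same}\wedge\bigwedge_{y\in\{0,1\}}\neg\bigl(\mathit{Step}_y\wedge\mathsf X^{2m+1}\mathit{Step}_y\bigr).
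\end{aligned}
$$
At a position satisfying $\mathit{Test}$, the actions are $\langle s\rangle\,a\,z$ and the signals during $z$ spell some $t$. The word $s$, the bit of the instruction, and the word $t$ are the values of
$$\mathbf s=(\mathsf X^{u-1}b)_{1\le u\le m},\qquad \mathbf a=\mathsf X^mb,\qquad \mathbf t=(\mathsf X^{m+u}\mathit{sig})_{1\le u\le m}.$$
It remains to define $\mathit{Step}_y$, which expresses $t=\nu(s,a,y)$, the formula $\mathit{Same}$, which compares the two indices, and $\mathit{Run}$.

Write a driver state as $(j,g)$, where $g$ is the code of $(q,\varepsilon,c)$. Since $N=2^\ell-1$, the map $\mathrm{next}$ always increments $j$ modulo $2^\ell$. Apart from this, $\mathrm{next}$ and $\mathrm{upd}$ depend on $j$ only through the truth value $\lambda$ of $j=N$. They are therefore given by tables $\mathrm{next}^*(\lambda,g,a)$ and $\mathrm{upd}^*(\lambda,g,a,h,y)$ with $O(|Q|)$ rows. Listing the bits of $j$ least significant first, we define
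$$
\begin{aligned}
\mathit{Last}(\mathbf j)&=\bigwedge_{1\le u\le\ell}\mathbf j_u,\\
\mathit{Inc}(\mathbf j,\mathbf j')&=\bigwedge_{1\le u\le\ell}\Bigl(\mathbf j'_u\leftrightarrow\bigl(\mathbf j_u\oplus\bigwedge_{u'<u}\mathbf j_{u'}\bigr)\Bigr),\\
\mathit{Next}(\mathbf j,\mathbf g,\mathbf a,\mathbf j',\mathbf g')&=\mathit{Inc}(\mathbf j,\mathbf j')\wedge\bigvee_{\lambda,g,a}\bigl[(\mathit{Last}(\mathbf j),\mathbf g,\mathbf a,\mathbf g')=(\lambda,g,a,\mathrm{next}^*(\lambda,g,a))\bigr],\\
\mathit{Upd}_y(\mathbf j,\mathbf g,\mathbf a,\mathbf h,\mathbf h')&=\bigvee_{\lambda,g,a,h}\bigl[(\mathit{Last}(\mathbf j),\mathbf g,\mathbf a,\mathbf h,\mathbf h')=(\lambda,g,a,h,\mathrm{upd}^*(\lambda,g,a,h,y))\bigr].
\end{aligned}
$$

For the internal scheme, split $\mathbf s=(\mathbf h,\mathbf j,\mathbf g)$ and $\mathbf t=(\mathbf h',\mathbf j',\mathbf g')$, and put
$$
\begin{aligned}
\mathit{Step}_y&=\mathit{Next}(\mathbf j,\mathbf g,\mathbf a,\mathbf j',\mathbf g')\wedge\mathit{Upd}_y(\mathbf j,\mathbf g,\mathbf a,\mathbf h,\mathbf h'),\\
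\mathit{Run}&=\neg\mathit{mv}\ \mathsf U\ \mathit{sig}.
\end{aligned}
$$

For the external scheme, split $\mathbf d=(\mathbf d^1,\mathbf d^2)$ into the propositions for $j$ and for $g$. Let $\mathbf j=\mathsf X^m\mathbf d^1$ and $\mathbf g=\mathsf X^m\mathbf d^2$, componentwise, and put
$$
\begin{aligned}
\mathit{Step}_y&=\mathit{Upd}_y(\mathbf j,\mathbf g,\mathbf a,\mathbf s,\mathbf t),\\
\mathit{Drive}&=\mathit{Next}(\mathbf d^1,\mathbf d^2,b,\mathsf X\mathbf d^1,\mathsf X\mathbf d^2),\\
\mathit{Run}&=(\mathit{sig}\vee[\mathbf d=0\cdots0])\wedge\Bigl(\bigl(\neg\mathit{mv}\wedge(\mathsf X\,\mathit{sig}\vee\mathit{Drive})\bigr)\ \mathsf U\ \mathit{sig}\Bigr).
\end{aligned}
$$

In both schemes,
$$\mathit{Same}=\bigwedge_{1\le u\le\ell}\bigl(\mathbf j_u\leftrightarrow\mathsf X^{2m+1}\mathbf j_u\bigr).$$

The formula $\mathit{Run}$ holds exactly if the signal $1$ occurs and the actions before its first occurrence form a legal word. As prefixes of legal words are legal, this is equivalent to the existence of a legal word followed by the signal $1$. Hence, (2) defines $W$. All these formulas can be constructed in time polynomial in $|M|+\ell$. ∎
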